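\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{On the word problem for entropic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is entropic if its operations satisfy the interchange law with
one another, and it is a mode if it is also idempotent. We prove that every
finitely generated mode of finite type is residually finite. Consequently
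the word problem and the equational theory are decidable in every finitely
based variety of modes. Idempotence cannot be dropped: there is a finitely
presented medial groupoid with unsolvable word problem. The tools are a
complete set of invariants for elements of free modes and a residual
finiteness theorem for semimodules.
\end{abstract}
\maketitle

\section{Introduction}

This paper settles the word problem for algebras whose operations commute
with one another. For idempotent operations the answer is positive: a
finitely generated algebra of this kind with finitely many operations is
residually finite (Theorem~\ref{T:modes}), so the word problem is uniformly
solvable (Corollary~\ref{C:decide}). Without idempotence it is unsolvable as
soon as some operation has two or more arguments
(Theorem~\ref{T:unsolvable}).

Operations commute when they satisfy the interchange law, the relation which
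also defines the Boardman--Vogt tensor product of theories \cite{bv}. The
classical examples are commutative semigroups and modules over commutative
rings. Mal'cev proved that finitely generated commutative semigroups are
residually finite, and deduced that their word problem is solvable
\cite{malcev}. The corresponding fact for finitely generated modules over
finitely generated commutative rings goes back to Hall \cite{hall}. It is
natural to ask whether the interchange law alone is responsible for these
theorems.

Earlier work concentrates on identities and on linear representations.
Je\v zek and Kepka developed the theory of a single binary operation
\cite{jk-free,jk,jk-eq}, and showed that in the idempotent case the algebra
embeds in a semimodule over a commutative semiring. The general idempotent
theory is the subject of \cite{rs}. Stronkowski \cite{str-free} described its
identities and showed that, from arity three on, the free algebras do not
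embed in semimodules; further examples are given in \cite{stanovsky,kprs}.
Congruences of finitely generated convex algebras were determined by
Sokolova and Woracek \cite{sw}. To our knowledge, the word problem for
finitely presented algebras has not been decided before, either for idempotent
operations of arbitrary arity or for one binary operation without
idempotence.

\subsection{Definition of mode}

Two operations $\omega$ and $\omega'$ on a set, of arities $n$ and $n'$,
\emph{interchange} if
\begin{multline*}
\omega\bigl(\omega'(a_{11},\dots,a_{1n'}),\dots,\omega'(a_{n1},\dots,a_{nn'})\bigr)\\
=\omega'\bigl(\omega(a_{11},\dots,a_{n1}),\dots,\omega(a_{1n'},\dots,a_{nn'})\bigr)
\end{multline*}
for every matrix $(a_{jl})$.

\begin{defn}
An algebra is \emph{entropic} if any two of its basic operations, distinct
or not, interchange. An entropic algebra with a single binary operation is a
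\emph{medial groupoid}. A \emph{mode} is an entropic algebra without nullary
operations in which $\omega(a,\dots,a)=a$ for every basic operation
$\omega$.
\end{defn}

An algebra has \emph{finite type} if it has finitely many basic operations.
Two elements are \emph{separated} if some homomorphism to a finite algebra
takes different values on them, and the algebra is \emph{residually finite}
if any two distinct elements are separated.

Suppose that a mode has basic operations $\omega_1,\dots,\omega_r$.
Substitute $\omega_2$ into every argument of $\omega_1$, then $\omega_3$
into every argument of the result, and so on, always with new variables. The
resulting operation $\omega$ is idempotent and interchanges with itself. By
idempotence, each $\omega_s$ is recovered from $\omega$ by identifying
variables, so replacing $\omega_1,\dots,\omega_r$ by $\omega$ changes
neither the subalgebras nor the congruences. \emph{We therefore work with
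modes having one operation $\omega$, of a fixed arity $n\geq 2$.} We write
$\un=\{1,\dots,n\}$.

\subsection{Examples of modes}

\begin{example}
Semilattices, rectangular bands and Alexander quandles are modes. So is a
convex set with the midpoint operation, and so is an affine space over a
commutative ring with any family of affine combinations.
\end{example}

\begin{example}
The rational line, with the operations $ty+(1-t)z$ for all $t\in\mathbb Q$,
is an infinite simple mode generated by two elements. Thus the restriction
to finite type in our main theorem is necessary.
\end{example}

\subsection{Relationship with semimodules}

Consider the semiring and the ring
\[
S=\N[x_1,\dots,x_n]\big/\bigl(\textstyle\sum x_j=1\bigr),\qquad
R=\Z[x_1,\dots,x_n]\big/\bigl(\textstyle\sum x_j-1\bigr).
\]
An \emph{$S$-semimodule} is a commutative monoid with $n$ commuting
endomorphisms $x_1,\dots,x_n$ whose sum is the identity. It is a mode under
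$\omega(y_1,\dots,y_n)=\sum x_jy_j$. Every element of $S$ has homogeneous
representatives of all large degrees, and the homogeneous polynomials of a
fixed degree inject into $R$. Hence $S\subset R$.

A word $w\in\un^k$ determines a monomial $x^w=x_{w_1}\cdots x_{w_k}$, and we
let $W_m$ be the set of words with $x^w=m$. If $A$ is a mode and
$f\colon\un^k\to A$ is a function, we define $\val f\in A$ recursively. For
$k=0$ it is the only value of $f$, and for $k>0$ it is
\[ \val f=\omega\bigl(\val{f(1-)},\dots,\val{f(n-)}\bigr). \]

Let $F=F(X)$ be the free mode on a set $X$. By idempotence, each element of
$F$ can be written as $\val f$ with $f\colon \un^k\to X$, for all large $k$.
Let $SX\subset RX$ be the free semimodule and the free module on $X$, and
let $\pi\colon F\to SX$ be the homomorphism fixing $X$, so that
\[ \pi\val f=\sum_w x^wf(w). \]
Write $\varepsilon(u)\in R$ for the sum of the coefficients of $u\in RX$.
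The image of $\pi$ consists of all $u\in SX$ with $\varepsilon(u)=1$.
Indeed, if such a $u$ is written as a sum of terms $me$ with $m$ a monomial
of degree $k$ and $e\in X$, then each $m$ occurs exactly $|W_m|$ times.

For $C\in F(X\sqcup\{*\})$ and $y\in F$, we write $C[y]\in F$ for the result
of substituting $y$ for $*$. The next proposition is a form of the embedding
theorem for modes satisfying Szendrei's identities
\cite{szendrei,str-emb,stanovsky}. We include a proof because the argument
will be needed again.

\begin{prop}\label{P:szendrei}
Let $\theta$ be a congruence on $F$, and let $M$ be the quotient of the
semimodule $SX$ by the relations $\pi l=\pi r$ for $(l,r)\in\theta$. If
$\pi p$ and $\pi q$ have the same image in $M$, then
$(p,q)\in\theta\vee\ker\pi$.
\end{prop}
\begin{proof}
We can pass from $\pi p$ to $\pi q$ by steps $m\pi l+u\mapsto m\pi r+u$,
where $m$ is a monomial, $u\in SX$ and $(l,r)\in\theta$. If
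$m\pi l+u=\pi y$, then $\varepsilon(m{*}+u)=1$, so $m{*}+u=\pi C$ for some
$C\in F(X\sqcup\{*\})$. Now $\pi C[l]=\pi y$, the pair $(C[l],C[r])$ lies in
$\theta$, and $\pi C[r]=m\pi r+u$. The result follows by induction on the
number of steps.
\end{proof}

\subsection{Invariants at the vertices}

The map $\pi$ is not injective in general. The information that it loses is
concentrated at the vertices of the simplex $\sum x_j=1$.

The \emph{vertex} $i\in\un$ is the point where $x_i=1$ and $x_j=0$ for
$j\neq i$. Its ideal is $\m_i=(x_j\mid j\ne i)\subset R$. Let
$T_i=X^{\un\setminus\{i\}}$, and write $\bar e\in T_i$ for the constant
tuple at $e\in X$. The free abelian group $\Z T_i$, with basis $[\tau]$ for
$\tau\in T_i$, is an $R$-module through $R/\m_i=\Z$. Put
$V_i=RX\oplus\Z T_i$, and define an operation on $V_i\times X$ by
\begin{equation}\label{E:twisted}
\omega\bigl((v_1,e_1),\dots,(v_n,e_n)\bigr)
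=\Bigl(\sum_{l} x_lv_l+[(e_j)_{j\neq i}]-[\bar e_i],\ e_i\Bigr).
\end{equation}
This operation is idempotent. Applying it twice to a matrix
$(v_{jl},e_{jl})$ gives
\[
\Bigl(\sum_{j,l} x_jx_lv_{jl}+[(e_{ij})_{j\ne i}]+[(e_{ji})_{j\neq i}]
-2[\bar e_{ii}],\ e_{ii}\Bigr),
\]
which is invariant under transposition. So $V_i\times X$ is a mode, and
there is a homomorphism $(\kappa_i,h_i)\colon F\to V_i\times X$ sending
$e\in X$ to $(e,e)$. For $f\colon\un^k\to X$, induction on $k$ gives
$h_i\val f=f(i^k)$ and
\begin{equation}\label{E:explicit}
\kappa_i\val f=\pi\val f+\sum_{s=1}^k[\tau^s]-k\bigl[\,\overline{f(i^k)}\,\bigr],
\qquad \tau^s_j=f(i^{s-1}ji^{k-s}).
\end{equation}
In particular $\kappa_iy$ determines $\pi y$, and $h_iy$ is the value of
$\pi y$ at the vertex $i$. Discarding the summand $RX$ from
\eqref{E:twisted} leaves a differential mode in the sense of \cite{kprs}.

\begin{thm}\label{T:free}
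Two elements $y,y'\in F$ are equal if and only if $\kappa_iy=\kappa_iy'$ for
every $i\in\un$.
\end{thm}

We prove this in appendix~\ref{S:free}. It will be used in the following
form.

\begin{cor}\label{C:replace}
Let $y,y'\in F$ satisfy $\pi y=\pi y'$. Let $f,f'\colon\un^k\to F$, with
$k\geq1$, agree except at one word $w$, where $f(w)=y$ and $f'(w)=y'$.
Suppose that either $w$ is not constant, or $w=i^k$ and
$\kappa_iy=\kappa_iy'$. Then $\val f=\val{f'}$.
\end{cor}
\begin{proof}
For each $l$ we have $h_ly=h_ly'$, so \eqref{E:twisted} gives
\[ \kappa_l\val f-\kappa_l\val{f'}=x^w(\kappa_ly-\kappa_ly'). \]
The difference $\kappa_ly-\kappa_ly'$ lies in $\Z T_l$, which is killed by
$x^w$ unless $w=l^k$. In that case the difference is zero by hypothesis.
\end{proof}

\section{Finitely generated \texorpdfstring{$S$}{S}-semimodules are residually finite}

In this section we prove the linear case of the main theorem.

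\begin{thm}\label{T:semimodules}
Every finitely generated $S$-semimodule is residually finite.
\end{thm}

We use the two classical results from the introduction: a finitely generated
commutative monoid is residually finite \cite{malcev}, and so is a finitely
generated module over a finitely generated commutative ring (see
\cite{hall}; this also follows from the Nullstellensatz and Krull's
intersection theorem). We also use Dickson's lemma, which says that a set of
monomials has finitely many minimal elements under divisibility.

Let $M$ be a commutative monoid. We call $y$ a \emph{summand} of $y+z$. A
\emph{face} of $M$ is a submonoid containing all summands of its elements;
the group of units is an example. If $Q$ is a face, then any monoid
homomorphism $Q\to Z$ extends to a homomorphism $M\to Z\sqcup\{\infty\}$,
where $\infty$ is absorbing, by sending $M\setminus Q$ to $\infty$.

For $c\in M$, let $M[-c]$ be the monoid obtained by making $c$ a unit. Its
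elements have the form $y-Lc$ with $L\in\N$. Two elements $y,y'\in M$ have
the same image in it exactly when $y+Lc=y'+Lc$ for some $L$. If $M$ is an
$S$-semimodule, then $my$ is a summand of $y$ for every monomial $m$. It
follows that faces are subsemimodules, and that $M[-c]$ is a semimodule,
generated by $M$ and $-c$.

We call a function on the monoid of monomials \emph{periodic} if it factors
through a finite quotient monoid. A periodic function $\psi$ has only
finitely many translates $m\mapsto\psi(m'm)$. Any function of finitely many
periodic functions is periodic.

\begin{lem}\label{L:periodic}
Let $I$ be a set of monomials closed under taking multiples, and let $Z$ be
a finite $S$-semimodule. Suppose that $\psi\colon I\to Z$ satisfies
$\psi(m'm)=m'\psi(m)$ for all $m\in I$ and all $m'$. Then the extension of
$\psi$ by $\infty$ is periodic.
\end{lem}
\begin{proof}
Let $B$ bound the exponents in the minimal elements of $I$. Choose
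$B',\ell\geq 1$ so that $x_j^{B'+\ell}$ and $x_j^{B'}$ agree on $Z$ for all
$j$. If $x_j^B$ divides $m$, then $m$, $x_j^{B'}m$ and $x_j^{B'+\ell}m$ are
either all in $I$ or all outside it. In both cases
$\psi(x_j^{B'+\ell}m)=\psi(x_j^{B'}m)$. So $\psi$ factors through the finite
monoid defined by the relations $x_j^{B+B'+\ell}=x_j^{B+B'}$.
\end{proof}

\begin{lem}\label{L:face}
A face $Q$ of a finitely generated $S$-semimodule $M$ is finitely generated.
Elements separated in $Q$ are separated in $M$, and each element of $Q$ is
separated from each element of $M\setminus Q$.
\end{lem}
\begin{proof}
For each generator $e$ of $M$, the set $I_e=\{m\mid me\in Q\}$ is closed
under taking multiples. The elements $me$ with $m$ minimal in $I_e$ generate
$Q$.

Let $\varphi\colon Q\to Z$ be a homomorphism to a finite semimodule,
possibly zero, and extend it to $M$ by $\infty$. The functions
$m\mapsto\varphi(me)$ are periodic by Lemma~\ref{L:periodic}. Hence there
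are only finitely many distinct monoid homomorphisms $y\mapsto\varphi(my)$.
The intersection of their kernels is a semimodule congruence of finite index
contained in $\ker\varphi$.
\end{proof}

The next lemma reduces an equation in $M$ to finitely many localizations.
Write $x_i'=\sum_{j\neq i}x_j\in S$.

\begin{lem}\label{L:patch}
Let $a$ and $b$ be elements of an $S$-semimodule $M$. If they become equal
in $M[-a]$, in $M[-b]$, and in $M[-x_i'(a+b)]$ for every $i$, then $a=b$.
\end{lem}
\begin{proof}
Choose $L\geq1$ so that $a+Lc=b+Lc$ whenever $c$ is one of $a$, $b$,
$x_i'(a+b)$. For $k\ge 2L$ the first two equations give
\begin{equation}\label{E:multiples} ka=La+(k-L)b=kb. \end{equation}
The remaining equations then give
\begin{equation}\label{E:vertex} a+4Lx_i'b=b+4Lx_i'b. \end{equation}

Take $k\geq4L$ and expand $a=(\sum x_j)^ka$. If a monomial $m$ of degree $k$
is not a power of one variable, then $|W_m|\geq k$. By \eqref{E:multiples},
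\[ a=\sum_i x_i^ka+\sum_{m\neq x_1^k,\dots,x_n^k}|W_m|\,mb. \]
For each $i$, the second sum has $kx_i^{k-1}x_i'b$ as a summand, and hence
also $4Lx_i^kx_i'b$. Multiplying \eqref{E:vertex} by $x_i^k$, we may
therefore replace each $x_i^ka$ by $x_i^kb$. The result is $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:semimodules}]
Let $a\neq b$ in a finitely generated semimodule $M$. By Lemma~\ref{L:patch}
we may replace $M$ by one of the listed localizations. Let $U$ be its group
of units. By Lemma~\ref{L:face} this is a finitely generated $R$-module, so
it is residually finite. If $a$ or $b$ lies in $U$, then Lemma~\ref{L:face}
separates $a$ from $b$.

Otherwise there is an $i$ for which $a$ and $b$ lie in the face
\[ Q=\{y\in M\mid x_jy\in U\text{ for all }j\neq i\}, \]
and it is enough to separate them in $Q$. Let $K=\{g\in U\mid b+g=b\}$. If
$g\in K$ and $j\ne i$, then $x_jb+x_jg=x_jb$. Since $x_jb$ is a unit, we get
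$x_jg=0$, and therefore $x_ig=g$. Thus $K$ is a submodule of $U$.

There is a submodule $K'\subset U$ of finite index with $a\notin b+K'$. If
$a\notin b+U$, take $K'=U$. If $a=b+g$ with $g\in U$, then $g\notin K$, and
residual finiteness of $U/K$ provides $K'\supset K$ with $g\notin K'$.

So $a$ and $b$ remain distinct in the semimodule $Q'=Q/K'$ of orbits of $K'$
under translation. On $Q'$, each $x_j$ with $j\neq i$ takes values in the
finite group $U/K'$, and $x_i=\id-\sum_{j\ne i}x_j$. Every monomial
therefore acts as $\eta$ or as $\id+\eta$ for some monoid homomorphism
$\eta\colon Q'\to U/K'$. Since $Q'$ is a finitely generated semimodule, it
follows that it is a finitely generated monoid. Hence there are finitely
many such $\eta$, and the monomials act through finitely many endomorphisms.

By Mal'cev's theorem there is a homomorphism $\varphi$ from $Q'$ to a finite
monoid with $\varphi(a)\neq\varphi(b)$. The intersection of the kernels of
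the finitely many maps $y\mapsto\varphi(my)$ is a semimodule congruence of
finite index which does not identify $a$ and $b$.
\end{proof}

\begin{rem}
Unlike finitely generated commutative monoids, finitely generated
$S$-semimodules need not satisfy the ascending chain condition on
congruences. Let $n=3$, so that $S\subset\Z[x_1,x_2]$, and consider on $S$
the relations
\[ x_1^k+x_2^k=x_1^{k-1}x_2+x_1x_2^{k-1}\qquad(k\geq2). \]
The lowest degree form of a nonzero element of $S$ has nonnegative
coefficients. If this form is $x_1^k+x_2^k$, then applying a monomial
multiple of an earlier relation cannot change it. So no relation follows
from its predecessors.
\end{rem}

\section{Finitely generated modes are residually finite}

We now come to the main result.

\begin{thm}\label{T:modes}
Every finitely generated mode of finite type is residually finite.
\end{thm}

Fix a finite set $X$ and a congruence $\theta$ on $F=F(X)$.
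Theorem~\ref{T:semimodules} and Proposition~\ref{P:szendrei} will take care
of pairs outside $\theta\vee\ker\pi$. For each remaining pair we construct a
new semimodule, which depends on the pair and on a vertex, and apply
Theorem~\ref{T:semimodules} a second time.

In the next two subsections the vertex $i$ is fixed, and we drop it from the
symbols $\m_i$, $T_i$, $V_i$, $\kappa_i$, $h_i$. The index $j$ always ranges
over $\un\setminus\{i\}$.

\subsection{Congruences as rewriting in a monoid}

For $v\in V$, let $\nu(v)=\sum_e\nu_e(v)e\in\Z X$ be the value at the vertex
of the $RX$-component of $v$. Thus $\nu(\kappa y)=hy$. Define additive maps
$D,\partial\colon V\to V$ by
\[
Dv=x_iv-\sum_e\nu_e(v)[\bar e],\qquad
\partial v=\sum_jx_jv+\sum_e\nu_e(v)[\bar e],
\]
so that $D+\partial=\id$. For a monomial $m$, let $E_m=D^k$ if $m=x_i^k$,
and let $E_m$ be multiplication by $m$ if $m\in\m$. Then
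$E_mE_{m'}=E_{mm'}$, and \eqref{E:twisted} becomes
\begin{equation}\label{E:recursion}
\kappa\bigl(\omega(y_1,\dots,y_n)\bigr)
=\sum_{l\in\un}E_{x_l}\kappa y_l+[(hy_j)_j].
\end{equation}

A \emph{token} is an element $E_me$ with $e\in X$, or an element $[\tau]$
with $\tau\in T$. Notice that $D^ke=x_i^ke-k[\bar e]$. Let $N\subset V$ be
the submonoid generated by the tokens. It is preserved by $\partial$ and by
every $E_m$, and it contains $\kappa(F)$ by \eqref{E:recursion}.

Extend $\varepsilon$ to $V$ by $\varepsilon[\tau]=0$. Define an additive map
$J\colon V\to RX/\m^2RX$ by
\[
J(u)=u-\nu(u)\quad(u\in RX),\qquad J[\tau]=-\sum_jx_j\tau_j.
\]
Since $x_iu\equiv u-\sum_jx_j\nu(u)$ modulo $\m^2RX$, we have $JD=J$. On
tokens we find
\begin{equation}\label{E:jets}
J(D^ke)=0,\qquad J(x_i^kx_je)=x_je,\qquad J(me)=0\quad(m\in\m^2).
\end{equation}

\begin{lem}\label{L:image}
An element $v\in N$ lies in $\kappa(F)$ if and only if $\varepsilon(v)=1$
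and $J(v)=0$.
\end{lem}
\begin{proof}
Necessity follows from \eqref{E:explicit} and \eqref{E:jets}. For the
converse, apply the identity $t=Dt+\partial t$ repeatedly to the tokens of
$v$. This expresses $v$ as a sum of tuples $[\tau^1],\dots,[\tau^r]$ and of
tokens $E_me$ whose monomials all have one degree $k\geq1$. Since
$\varepsilon(v)=1$, each $m$ occurs $|W_m|$ times.

The $x_j$ form a basis of $\m/\m^2$. So $J(v)=0$ says that, for each $j$,
the $k$ letters occurring with the monomial $x_i^{k-1}x_j$ are
$\tau^1_j,\dots,\tau^r_j$. In particular $r=k$. Put
$f(i^{s-1}ji^{k-s})=\tau^s_j$. On every other $W_m$, let $f$ list the
letters occurring with $m$, in any order. Then $\kappa\val f=v$ by
\eqref{E:explicit}.
\end{proof}

For $\tau\in T$ and $e\in X$, let $\tau(j,e)$ be the tuple obtained from
$\tau$ by replacing its $j$th entry with $e$.

\begin{defn}
A \emph{slot} is a function $\rho\colon F\to N$ of one of the following
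forms:
\begin{enumerate}
\item[(a)] $\rho(y)=D^k\kappa y=x_i^k\kappa y-k[\,\overline{hy}\,]$, with
$k\geq0$;
\item[(b)] $\rho(y)=x_i^kx_j\pi y+[\tau(j,hy)]$, with $k\geq 0$ and
$\tau\in T$;
\item[(c)] $\rho(y)=m\pi y$, with $m$ a monomial in $\m^2$.
\end{enumerate}
Let $\Theta$ be the monoid congruence on $N$ generated by the pairs
$(\rho(l),\rho(r))$, where $\rho$ is a slot and $(l,r)\in\theta$.
\end{defn}

Since $\kappa$ is itself a slot, it carries $\theta$ into $\Theta$. We need
a converse.

\begin{lem}\label{L:lift}
If $(\kappa y,\kappa y')\in\Theta$, then $(y,y')\in\theta\vee\ker\kappa$.
\end{lem}
\begin{proof}
We can pass from $\kappa y$ to $\kappa y'$ by steps
$\rho(l)+z\mapsto\rho(r)+z$, with $z\in N$ and $(l,r)\in\theta$. Suppose
that $\rho(l)+z\in\kappa(F)$. As in Proposition~\ref{P:szendrei}, it is
enough to find $C\in F(X\sqcup\{*\})$ such that
\begin{equation}\label{E:context}
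\kappa(C[u])=\rho(u)+z\qquad\text{for all }u\in F.
\end{equation}

The formula for $\rho$ also makes sense over the alphabet $X\sqcup\{*\}$.
Both $\varepsilon\rho(u)$ and $J\rho(u)$ are independent of $u$. Indeed, the
first is the monomial of the slot, while the second is zero in cases (a) and
(c) and is $-\sum_{j'\neq i,j}x_{j'}\tau_{j'}$ in case (b). By
Lemma~\ref{L:image} for the larger alphabet, $\rho(*)+z=\kappa C$ for some
$C$.

For $u\in F$, let $s_u$ be the $R$-linear map which fixes $X$, sends $*$ to
$\kappa u$, and replaces $*$ by $hu$ inside tuples. Together with
$*\mapsto hu$ on the second coordinate, it is a homomorphism for
\eqref{E:twisted}. Hence $\kappa(C[u])=s_u\kappa C$. Since $s_uz=z$ and
$s_u\rho(*)=\rho(u)$, this is \eqref{E:context}.
\end{proof}

\subsection{Separation at a vertex}

Fix $p,q\in F$, and let
\[ \lambda y=\lambda_iy=\omega(q,\dots,q,y,q,\dots,q), \]
with $y$ in position $i$. Notice that $\lambda q=q$.

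\begin{prop}\label{P:vertex}
Suppose that $(p,q)\in\theta\vee\ker\pi$, and that
$(\lambda^kp,q)\notin\theta$ for every $k\geq0$. Then the images of $p$ and
$q$ in $F/\theta$ are separated.
\end{prop}

We keep these hypotheses for the rest of the subsection. Put
\[
a=\kappa p,\qquad b=\kappa q,\qquad \sigma=\overline{hq}\in T,\qquad
c=\partial b=\sum_jx_j\pi q+[\sigma].
\]
Multiplication by $x_j$ need not preserve $\Theta$, because a slot of type
(b) requires a tuple. We repair this by defining additive maps
$\partial_j\colon N\to N$,
\[ \partial_jv=x_jv+\sum_e\nu_e(v)[\sigma(j,e)]. \]
They commute with one another, since $\partial_j\partial_{j'}v=x_jx_{j'}v$.

\begin{lem}\label{L:operators}
The maps $D$, $\partial$ and $\partial_j$ preserve $\Theta$. Moreover
$(\partial a,\partial b)\in\Theta$ and
$(\partial_ja,\partial_jb)\in\Theta$.
\end{lem}
\begin{proof}
Composition with $D$ takes each slot to a slot of the same type. Composition
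with $\partial_j$ takes type (a) to type (b), and takes the other two types
to type (c). Composition with $\partial$ takes types (b) and (c) to sums of
slots of type (c). Finally,
\[ \partial D^k\kappa y=\sum_jx_i^kx_j\pi y+[\,\overline{hy}\,]. \]
Here we can pass from $y=l$ to $y=r$ one index $j$ at a time, using $n-1$
slots of type (b). This proves the first statement.

The classes of $\partial\kappa y$ and $\partial_j\kappa y$ modulo $\Theta$
are therefore constant on $\theta$-classes. They also depend only on
$\pi y$. Since $(p,q)\in\theta\vee\ker\pi$, the second statement follows.
\end{proof}

Let $P=(N/\Theta)[-c]$, and let $U$ be its group of units.

\begin{lem}\label{L:distinct}
The images of $a$ and $b$ in $P$ are distinct.
\end{lem}
\begin{proof}
Otherwise $(a+Lc,b+Lc)\in\Theta$ for some $L$. By \eqref{E:recursion} we
have $\kappa(\lambda y)=D\kappa y+c$. Since $D+\partial=\id$, the element
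$D^Lc$ is a summand in $N$ of $D^sc$ for each $s\le L$. Hence there is
$z\in N$, independent of $y$, with
\[
\kappa(\lambda^Ly)=D^L\kappa y+\sum_{s=0}^{L-1}D^sc=D^L(\kappa y+Lc)+z.
\]
Taking $y=p$ and $y=q$ gives $(\kappa(\lambda^Lp),\kappa q)\in\Theta$. By
Lemma~\ref{L:lift}, $(\lambda^Lp,q)\in\theta\vee\ker\kappa$. The map
$\lambda$ preserves $\theta$, and it is constant on the classes of
$\ker\kappa$ by Corollary~\ref{C:replace}. Thus
$(\lambda^{L+1}p,q)\in\theta$, contrary to hypothesis.
\end{proof}

The elements $\partial c$ and $\partial_jc=x_jc$ are summands of $c$, so
$\partial$ and $\partial_j$ induce endomorphisms of $P$. Consider the face
\[
Q=\{y\in P\mid \partial y\in U\text{ and }\partial_jy\in U\text{ for all }j\}.
\]
It contains $U$. It contains $b$, because $\partial_jb$ is a summand of
$\partial b=c$, and it then contains $a$ by Lemma~\ref{L:operators}. The
maps
\[ \xi_j=\partial_j,\qquad \xi_i=\id-\sum_j\partial_j \]
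are commuting endomorphisms of $Q$ whose sum is the identity. They make $Q$
an $S$-semimodule.

\begin{lem}\label{L:tokens}
Let $e\in X$.
\begin{enumerate}
\item[(i)] If $m\in\m$ is a monomial and $me\in Q$, then $\xi_l(me)=x_lme$
for every $l\in\un$.
\item[(ii)] There is $g_e\in U$ such that $D^{k+1}e=\xi_i(D^ke)+g_e$
whenever $D^ke\in Q$.
\end{enumerate}
Consequently $Q$ is a finitely generated $S$-semimodule.
\end{lem}
\begin{proof}
In (i) we have $\nu(me)=0$, so $\partial_j(me)=x_jme$. The case $l=i$
follows from $me=x_ime+\sum_jx_jme$.

If $D^ke\in Q$ for some $k$, then the elements
\[
\partial D^ke=\sum_jx_i^kx_je+[\bar e],\qquad
\partial_jD^ke=x_i^kx_je+[\sigma(j,e)]
\]
are units, and so are their summands. Since
$D^{k+1}e=D^ke-\partial D^ke$, statement (ii) holds with
$g_e=\sum_j[\sigma(j,e)]-[\bar e]$. If there is no such $k$, take $g_e=0$.

As a monoid, the face $Q$ is generated by $-c$ and the tokens that it
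contains. There are finitely many tokens $[\tau]$. By (i) and Dickson's
lemma, the tokens $me\in Q$ with $m\in\m$ are generated over $S$ by finitely
many of them. By (ii), the tokens $D^ke\in Q$ are generated by the first of
them together with $g_e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:vertex}]
By Lemmas~\ref{L:distinct} and~\ref{L:tokens} and
Theorem~\ref{T:semimodules}, there is a homomorphism $\varphi\colon Q\to Z$
to a finite $S$-semimodule with $\varphi(a)\neq\varphi(b)$. Extend it to $P$
by $\infty$ and pull it back to $N$. We obtain a monoid homomorphism
$\varphi\colon N\to Z\sqcup\{\infty\}$ which is constant on
$\Theta$-classes.

We claim that $\psi_e(m)=\varphi(E_me)$ is periodic for each $e\in X$. On
monomials in $\m$ it agrees with a periodic function, by
Lemma~\ref{L:tokens}(i) and Lemma~\ref{L:periodic} applied to
$I=\{m\in\m\mid me\in Q\}$. By Lemma~\ref{L:tokens}(ii), the sequence
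$\psi_e(x_i^k)$ is either constantly $\infty$ or is eventually an orbit of
the map $z\mapsto x_iz+\varphi(g_e)$ on the finite set $Z$. So $\psi_e$ also
agrees with a periodic function on the powers of $x_i$. Membership in $\m$
is a periodic condition, and the claim follows.

On the tokens $[\tau]$, each $E_m$ is either the identity or zero. The claim
therefore shows that there are only finitely many distinct homomorphisms
$\varphi E_m$. Hence the function
\[ \Phi(y)=\bigl(hy,\ (\varphi E_m\kappa y)_m\bigr) \]
takes finitely many values on $F$. Its kernel is a congruence, by
\eqref{E:recursion} and the identity $E_mE_{x_l}=E_{mx_l}$. Both $\theta$
and $\ker\Phi$ are contained in the equivalence relation
$\ker(\varphi\kappa)$. So $\theta\vee\ker\Phi$ is a congruence of finite
index which contains $\theta$ and does not contain $(p,q)$.
\end{proof}

\subsection{Proof of the theorem and consequences}

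\begin{proof}[Proof of Theorem~\ref{T:modes}]
Write the mode as $F/\theta$ with $X$ finite, and let $(p,q)\notin\theta$.
The map $\pi$ induces a homomorphism of modes from $F/\theta$ to the
finitely generated semimodule $M$ of Proposition~\ref{P:szendrei}. If $p$
and $q$ have different images in $M$, then Theorem~\ref{T:semimodules}
separates them.

Otherwise $(p,q)\in\theta\vee\ker\pi$. Write $p=\val f$, where
$f\colon\un^{k+1}\to F$ is constant. Change the value of $f$ from $p$ to $q$
at each nonconstant word in turn. By Corollary~\ref{C:replace}, none of
these changes affects the $\theta$-class of $\val f$. Thus
\[
\bigl(p,\ \omega(\lambda_1^kp,\dots,\lambda_n^kp)\bigr)\in\theta
\qquad\text{for every }k.
\]
If $(\lambda_i^kp,q)\in\theta$ for one $k$, then the same holds for all
larger $k$. This cannot happen for every $i$, since it would give
$(p,q)\in\theta$. Hence Proposition~\ref{P:vertex} applies at some vertex.
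\end{proof}

\begin{cor}\label{C:decide}
There is an algorithm which, given a finite type, a finite set of
identities, a finite presentation and two terms, decides whether the terms
are equal in the mode so presented subject to those identities. In
particular, every finitely based variety of modes of finite type has
solvable uniform word problem and decidable equational theory.
\end{cor}
\begin{proof}
This is the argument of McKinsey \cite{mckinsey} (see also \cite{evans}).
Search simultaneously for a derivation of the equality and for a finite
model of the identities and relations in which it fails. By
Theorem~\ref{T:modes}, one of the two searches terminates.
\end{proof}

\begin{cor}
Every variety of modes of finite type is generated by its finite members,
and every finitely generated subdirectly irreducible mode of finite type is
finite.
\end{cor}
\begin{proof}
By Theorem~\ref{T:modes}, a finitely generated mode of finite type is a
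subdirect product of its finite quotients.
\end{proof}

\section{The word problem is unsolvable without idempotence}

Idempotence entered the preceding proofs through the relation $\sum x_j=1$,
which makes $my$ a summand of $y$. Without it, depth in a term can serve as
position in a word.

Every $\N[x]$-semimodule is an entropic algebra of any given type, if each
$k$-ary operation is interpreted as $x(y_1+\dots+y_k)$. We call these
algebras \emph{standard}.

\begin{thm}\label{T:unsolvable}
Let $\mathcal V$ be a variety of entropic algebras which contains the
standard algebras, and whose type has an operation of arity at least two.
Then some finitely presented algebra of $\mathcal V$ has unsolvable word
problem. This applies to the variety of all entropic algebras of such a
type, to medial groupoids, and to commutative medial groupoids.
\end{thm}
\begin{proof}
By the theorem of Markov and Post \cite{post}, there is a finitely presented
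semigroup $H$ with unsolvable word problem. After adding generators for
subwords, we may assume that $H$ has a finite generating set $Y$ and that
all of its defining relations have the form $ab=c$, with $a,b,c\in Y$. Add a
blank letter $\square$, and consider the following \emph{rules} on words:
\[
ab\leftrightarrow c\square\quad(ab=c\text{ a defining relation}),\qquad
a\square\leftrightarrow\square a\quad(a\in Y).
\]
Two nonempty words over $Y$ are equal in $H$ if and only if they are
connected by applications of these rules and by adding or removing a final
blank.

Let $\omega$ be an operation of arity at least two. We use generators
$Y\sqcup\{\square,o,z\}$, and abbreviate $\omega(y,y',o,\dots,o)$ to
$y\cdot y'$. Let $A\in\mathcal V$ be presented by the relations
\[
\omega(o,\dots,o)=o,\qquad z=(\square\cdot o)\cdot z,\qquad
a\cdot(b\cdot o)=a'\cdot(b'\cdot o),
\]
with one relation of the third kind for each rule $ab\leftrightarrow a'b'$.
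Assign a term $t(w)$ to each word over $Y\sqcup\{\square\}$ by
$t(\varnothing)=z$ and $t(aw)=(a\cdot o)\cdot t(w)$. We claim that, for
nonempty words over $Y$, we have $t(w)=t(w')$ in $A$ if and only if $w=w'$
in $H$.

The first relation and the interchange law show that the operation $\cdot$
is medial on $A$. Hence
\[
(a\cdot o)\cdot\bigl((b\cdot o)\cdot y\bigr)
=\bigl(a\cdot(b\cdot o)\bigr)\cdot(o\cdot y)
\]
for every $y$. So applying a rule anywhere in $w$ does not change $t(w)$. By
the second relation, neither does adding a final blank. This proves one
implication.

For the converse, map $A$ to the standard algebra given by the
$\N[x]$-semimodule with generators $Y\sqcup\{\square,z\}$ and relations
\[ z=x^2\square+xz,\qquad xa+x^2b=xa'+x^2b', \]
sending $o$ to $0$. The image of $t(a_1\cdots a_k)$ is represented by
\[ x^2a_1+x^3a_2+\dots+x^{k+1}a_k+x^kz. \]
Two elements of the free semimodule have the same image exactly when they
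are connected by steps which replace a summand $x^sl$ by $x^sr$, where $l=r$
or $r=l$ is one of the relations. Applied to the displayed sum, such a step
either adds or removes a final blank, or applies a rule to two adjacent
letters. The result is again a sum of the displayed form. This proves the
claim, and the theorem follows.
\end{proof}

In particular, by the argument of Corollary~\ref{C:decide}, a finitely
presented medial groupoid need not be residually finite.

\appendix

\section{The free mode on a set}\label{S:free}

We prove Theorem~\ref{T:free} by determining which permutations of the
leaves of a term are forced by the interchange law. The theorem may be
compared with the description of the identities of modes in
\cite{str-free}.

Fix $k\geq4$. Let $G$ be the group of those permutations $\gamma$ of $\un^k$
such that $\val{f\gamma}=\val f$ for every $f\colon\un^k\to F$. Choose two
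positions $s\ne t$ and fix the letters in all other positions. The resulting
set of $n^2$ words is a \emph{fibre}. Its \emph{flip} is the permutation of
$\un^k$ which exchanges the letters in positions $s$ and $t$ on this fibre
and fixes all other words.

\begin{lem}\label{L:flips}
Every flip lies in $G$.
\end{lem}
\begin{proof}
Applying the interchange law at one node of a term exchanges positions $s$
and $s+1$ in all words with a given prefix of length $s-1$. Doing this for
all prefixes shows that $G$ contains the permutations of positions. Taking
$s=k-1$ shows that $G$ contains the flips in the last two positions. Every
flip is conjugate to one of these by a permutation of positions.
\end{proof}

Call a word, or its monomial, \emph{inner} if each letter occurs at most
$k-2$ times. The other words are the constant words and the words
$i^{s-1}ji^{k-s}$ with $j\ne i$.

\begin{lem}\label{L:alternating}
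If $m$ is inner, then $G$ contains the alternating group of $W_m$, acting
trivially outside $W_m$.
\end{lem}
\begin{proof}
Let $w\in W_m$. Call the exchange of two distinct letters $w_s$ and $w_t$
\emph{good} if the remaining $k-2$ letters are not all equal. In that case
choose two further positions $s',t'$ with $w_{s'}\neq w_{t'}$. Let $\alpha$
and $\beta$ be the flips of the fibres through $w$ in the positions $s,t$
and $s',t'$, respectively. These fibres meet only in $w$, and both flips
move $w$. The commutator of $\alpha$ and $\beta$ is therefore a $3$-cycle on
$\{w,\alpha w,\beta w\}$.

If an exchange is not good, then the remaining letters all equal some $i$,
and $w_s,w_t\ne i$ because $w$ is inner. The exchange is then a composite of
three exchanges, each involving one letter equal to $i$. These are good,
since $k\geq 4$. So good exchanges connect $W_m$. A family of $3$-cycles
whose supports cover a finite set and form a connected hypergraph generates
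the alternating group of that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
Suppose that $\kappa_iy=\kappa_iy'$ for all $i$. We may assume that $X$ is
finite. Write $y=\val f$ and $y'=\val g$ with $f,g\colon\un^k\to X$, where
$k\geq4$ and $k>|X|$.

Let $\Gamma_0$ be the product of the symmetric groups of the sets $W_m$ for
inner $m$, and let $\Gamma=\Gamma_0\times\Sigma_k^n$. We let the $i$th copy
of $\Sigma_k$ act on the words $i^{s-1}ji^{k-s}$ by permuting the index $s$,
simultaneously for all $j\ne i$. In this way $\Gamma$ is a group of
permutations of $\un^k$.

Since $\pi y=\pi y'$, the functions $f$ and $g$ take each value equally
often on each $W_m$. In particular they agree on constant words. By
\eqref{E:explicit}, they also have the same multiset of tuples
$\tau^1,\dots,\tau^k$ at each vertex. Hence $g=f\sigma$ for some
$\sigma\in\Gamma$.

Consider the flip in positions $s,t$ of the fibre whose other letters all
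equal $i$. It lies in $\Gamma$, and its image in $\Sigma_k^n$ is the
transposition $(s\ t)$ in the $i$th factor. By Lemma~\ref{L:flips}, the
group $G\cap\Gamma$ therefore maps onto $\Sigma_k^n$. So we can write
$\sigma=\sigma_0\gamma$ with $\sigma_0\in\Gamma_0$ and $\gamma\in G$.

For inner $m$ we have $|W_m|\geq k>|X|$, so some transposition of $W_m$
preserves $f$. Choose a product $\eta$ of such transpositions for which
$\eta\sigma_0$ is even on every inner $W_m$. Then $\eta\sigma_0\in G$ by
Lemma~\ref{L:alternating}, and
\[
y'=\val{f\sigma_0\gamma}=\val{f\sigma_0}=\val{f\eta\sigma_0}=\val f=y.
\qedhere
\]
\end{proof}

\end{document}
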